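# Self-Organizing State-Space Models with Gaussian Dynamics: Consistency at Every Rate and Failure of Time-Uniform Particle Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-organizing state-space model learns a static parameter by letting it follow a random walk whose step size $h_t$ vanishes. Chen, Gerber, Andrieu and Douc proved consistency for Gaussian steps with $h_t=o(1/t)$, and for slower dynamics with inserted Student-t moves, assuming in both cases that the filter is stable. We show that Gaussian steps suffice at every rate: for a non-increasing schedule, consistency holds if and only if $h_t\to0$. The stability hypothesis holds automatically, and the other assumptions can be weakened. We then disprove the conjecture of the same authors that slowly vanishing dynamics give time-uniform error bounds for the particle filter. For a class of finite models we identify the limit law of the $N$-particle estimate as $t\to\infty$. Even in a well-specified model, this law can concentrate away from the true parameter as $N$ grows.

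## 1 Introduction

### 1.1 Self-organizing state-space models

Let $(Y_t)_{t\ge1}$ be a time series with values in $\mathsf Y$, modelled by the state-space model (SSM)
$$X_1\sim\chi_\theta,\qquad Y_t|X_t\sim f_{t,\theta}(y|X_t)\,dy,\qquad X_{t+1}|X_t\sim m_{t+1,\theta}(x|X_t)\lambda(dx),\tag{1}$$
where $X_t\in\mathsf X$ and $\theta\in\Theta\subset\mathbb R^d$. The model may be misspecified. We write $L_t(\theta)$ for its likelihood and $\bar p_{t,\theta}$ for its filtering distribution.

A self-organizing SSM (SO-SSM; Kitagawa, 1998) treats $\theta$ as part of the state. To keep a particle filter (PF) from degenerating, one lets the parameter move (Liu and West, 2001):
$$\theta_1\sim\pi_1,\qquad\theta_t\sim K_t(\theta_{t-1},\cdot),\tag{2}$$
with $\theta_t$ replacing $\theta$ in the laws of $X_t$ and $Y_t$ in (1). We denote by $p_{t,\Theta}$ and $p_{t,\mathsf X}$ the laws of $\theta_t$ and $X_t$ given $Y_{1:t}$ in this model. The usual choice is $K_t(\theta,\cdot)=\mathrm{TN}_\Theta(\theta,h_t^2\Sigma)$, the Gaussian distribution truncated to $\Theta$.

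### 1.2 Earlier work

Ionides et al. (2015) studied such dynamics for iterated filtering, with a fixed step size that is sent to zero afterwards. Gerber and Douc (2022) treated vanishing dynamics for i.i.d. observations.

The closest work is Chen et al. (2024). Their Theorem 1 proves consistency of the SO-SSM for two families of kernels: Gaussian kernels with $h_t=o(1/t)$, and polynomially vanishing Gaussian kernels interspersed with Student-t kernels. It assumes that the filters give non-negligible mass to a compact set. They verify this hypothesis when the state transitions reach a compact set with probability bounded below, which excludes Gaussian autoregressions. Wheeler et al. (2025) extend their iterated filtering results to panel models.

Chen et al. (2024, Section 2.2) also conjecture that the PF error is controlled uniformly in time when the dynamics vanishes slowly enough. General time-uniform bounds, such as those of Del Moral and Gerber (2026), rest on minorization conditions that vanishing kernels do not satisfy uniformly in time. Gerber (2025) shows that PF errors can be large at infinitely many times, which does not decide a conjecture about the error at a given time.

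### 1.3 Contributions of the paper

Theorem 1 shows that a non-increasing Gaussian schedule is consistent exactly when $h_t\to0$. This covers $h_t=t^{-\alpha}$ for every $\alpha>0$, as well as $h_t=1/\log t$. The theorem also covers both families of Chen et al. (2024). It needs neither their stability hypothesis, which we prove, nor their local Doeblin and exponential moment conditions. The main idea is to decompose the parameter path at its last visit near the target, and to compare it with a path steered to the target from that point.

Theorem 2 identifies the long-run law of the PF estimate in a class of finite models, and Corollary 1 deduces that the conjecture is false. The reason is that the effective sample size of the PF depends on $\theta$, and this distorts the function that the particles maximize.

### 1.4 Set-up, notation and outline of the paper

The space $\mathsf X$ is Polish, the measures $\lambda$ and $dy$ are $\sigma$-finite, and $\Sigma$ is positive definite. The set $\Theta$ is compact and meets every ball centred in $\Theta$ in a set of positive volume. The probability space is complete, so the suprema and infima below are measurable. We write $\mathrm{TS}_\Theta(\theta,h^2\Sigma,\nu)$ for the truncated Student-t distribution with $\nu$ degrees of freedom. A kernel with $h=0$ is the identity.

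Section 2 concerns the exact filter, Section 3 concerns the PF, and Section 4 concludes. The proofs are in Appendices A and B.

## 2 Online state and parameter inference in SSMs

### 2.1 Learning task and assumptions

Fix $\tau\in\mathbb N$. We assume that the blocks $(Y_{(k-1)\tau+1},\dots,Y_{k\tau})$ form a stationary ergodic sequence, and that $f_{t,\theta}$ and $m_{t,\theta}$ are $\tau$-periodic in $t$, with $m_{1,\theta}=m_{\tau+1,\theta}$. Let $q_{t,\theta}(x|x')=f_{t,\theta}(Y_t|x)m_{t,\theta}(x|x')$ and $\bar q_t(x)=\sup_{\theta,x'}q_{t,\theta}(x|x')$.

- **A1.** For every $t$ and every compact $C$ with $\lambda(C)>0$, we have $\mathbb E\log^-\inf_{\Theta\times C}f_{t,\theta}(Y_t|x)<\infty$ and $\inf_{\Theta\times C\times C}m_{t,\theta}(x|x')>0$.
- **A2.** For every $t$, $\mathbb E\log^+\sup_{\Theta\times\mathsf X}f_{t,\theta}(Y_t|x)<\infty$.
- **A3.** For some $t\in\{1,\dots,\tau\}$, $\int\bar q_t\,d\lambda<\infty$ almost surely.
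- **A4.** The map $\theta\mapsto f_{t,\theta}(y|x)m_{t,\theta}(x|x')$ is continuous for all $(t,y,x,x')$.
- **A5.** There is a compact set $E$ with $\lambda(E)>0$ and $\inf_\theta\chi_\theta(E)>0$.

Assumptions A1–A3 are among those of Chen et al. (2024, Appendix B.1), and A5 follows from their condition on $\chi_\theta$. Assumption A4 is the qualitative content of their modulus of continuity bound, read as holding for every value of the observation.

As an example, consider the stochastic volatility model $X_{t+1}|X_t\sim\mathcal N(\phi X_t,\sigma^2)$, $Y_t|X_t\sim\mathcal N(0,\beta^2e^{X_t})$, with $\beta,\sigma>0$ on $\Theta$. It satisfies A1–A4 whenever $\mathbb E[Y_1^2+\log^-|Y_1|]<\infty$. Chen et al. (2024) report that they could not verify their online assumptions for this model.

### 2.2 Main results

**Proposition 1.** *Assume A1–A5.*

1. *There is a continuous function $l$ such that $t^{-1}\log L_t(\theta)\to l(\theta)$ almost surely, for each $\theta$.*
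2. *There are a compact set $C$ and random variables $R_t=O_{\mathbb P}(1)$ such that $p_{t,\mathsf X}(C)\ge1/R_t$ for every choice of kernels $(K_t)$, and $\bar p_{t,\theta}(C)\ge1/R_t$ for every $\theta$.*

Part 2 is the stability hypothesis of Chen et al. (2024). When $l$ has a unique maximizer $\theta_\star$, we call the SO-SSM *consistent* if, in probability as $t\to\infty$,
$$p_{t,\Theta}(\{\theta:|\theta-\theta_\star|>\rho\})\to0\ \text{ for all }\rho>0,\qquad\|p_{t,\mathsf X}-\bar p_{t,\theta_\star}\|_{\rm TV}\to0.\tag{3}$$
The first limit implies that the mean of $p_{t,\Theta}$ converges to $\theta_\star$.

**Theorem 1.** *Assume A1–A5, that $l$ has a unique maximizer $\theta_\star$ lying in the interior of $\Theta$, and that $\pi_1$ charges every neighbourhood of $\theta_\star$. Let $K_t(\theta,\cdot)=\mathrm{TN}_\Theta(\theta,h_t^2\Sigma)$.*

*(a) Suppose that $(h_t)$ is non-increasing or, more generally, that $h_t\le A_0h_s$ for all $s\le t$ and some $A_0\ge1$. Then the SO-SSM is consistent if and only if $h_t\to0$.*

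*(b) The SO-SSM is consistent for every sequence $h_t=O(1/t)$.*

*(c) For an arbitrary sequence, $h_t\to0$ is necessary for consistency. It implies that (3) holds along a deterministic set of times of density one.*

*(d) Let $\alpha,\nu>0$, $k\in\mathbb N$, $t_1\ge2$ and $t_{p+1}=t_p+k\lceil(\log t_p)^2\rceil$. Suppose that $h_t=O(t^{-\alpha})$ and $\liminf_pt_p^\alpha h_{t_p}>0$, and replace $K_{t_p}$ by $\mathrm{TS}_\Theta(\theta,h_{t_p}^2\Sigma,\nu)$ for every $p$. Then the SO-SSM is consistent.*

Parts (b) and (d) contain the two families of Chen et al. (2024).

## 3 Particle filters with a fixed number of particles

### 3.1 Problem statement

Consider the bootstrap PF for the SO-SSM, with $N$ particles and multinomial resampling at every step. This is Algorithm 1 of Chen et al. (2024) with $c_{\rm ESS}=1$. At time $t$, the ancestors $A^1,\dots,A^N$ are drawn independently according to the weights $W_{t-1}^1,\dots,W_{t-1}^N$. One then draws $\theta_t^n\sim K_t(\theta_{t-1}^{A^n},\cdot)$ and the states $X_t^n$, and sets $W_t^n\propto f_{t,\theta_t^n}(Y_t|X_t^n)$. The estimate is $\hat\theta_t^N=\sum_nW_t^n\theta_t^n$.

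Chen et al. (2024) deduce from consistency that
$$\mathbb E\big[|\hat\theta_t^N-\theta_\star|\,\big|\,Y_{1:t}\big]\le C_t/\sqrt N+\epsilon_t\qquad\text{for all }N,t,\tag{4}$$
with $\epsilon_t\to0$ in probability. They obtain a similar bound for bounded functions of the state. Their conjecture is that one can take $C_t=O_{\mathbb P}(1)$ when the dynamics vanishes sufficiently slowly. Since $\Theta$ is bounded, this would imply
$$\lim_{N\to\infty}\limsup_{t\to\infty}\mathbb E|\hat\theta_t^N-\theta_\star|=0.\tag{5}$$

We test (5) in the following setting.

- **B1.** $\Theta=[\theta_-,\theta_+]$, the sets $\mathsf X$ and $\mathsf Y$ are finite, and the data are i.i.d. Under (1) the states are i.i.d., with a positive law $\chi$ that does not depend on $\theta$. Moreover $f_{t,\theta}=f_\theta$ is positive and $C^\infty$ in $\theta$.
- **B2.** $K_t(\theta,\cdot)$ is the law of $\theta+U_t$ conditioned to lie in $\Theta$, where $U_t$ is symmetric. With $v_t=\mathbb E[U_t^2\wedge1]$ and $\kappa_t=\mathbb E[|U_t|^3\wedge1]$, we have $v_t\to0$, $\sum_tv_t=\infty$ and $\kappa_t=o(v_t)$.

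Condition B2 holds for any interlacing of Gaussian kernels and Student-t kernels with a fixed $\nu\ge2$, provided that $h_t\to0$ and $\sum h_t^2=\infty$. Indeed, $v_t\asymp h_t^2$ and $\kappa_t=o(h_t^2)$, except for Student-t steps with $\nu=2$, where $v_t\asymp h_t^2\log(1/h_t)$ and $\kappa_t=O(h_t^2)$. So B2 allows arbitrarily slow decay. It includes the values $\alpha=1/2$, $\nu=100$ recommended by Chen et al. (2024).

### 3.2 Main results

Let $Y$ have the law of the data, and let $X^1,\dots,X^N\sim\chi$ be independent of each other and of $Y$. Put $W^1=f_\theta(Y|X^1)/\sum_nf_\theta(Y|X^n)$ and
$$a_N(\theta)=\mathbb E\big[\partial_\theta\log f_\theta(Y|X^1)\,W^1(1-W^1)\big],\qquad c_N(\theta)=N\,\mathbb E[(W^1)^2],\qquad b_N=\frac{Na_N}{c_N}.$$
Finally, define
$$s(\theta)=\mathbb E\,\frac{\sum_x\chi(x)f_\theta(Y|x)^2}{\big(\sum_x\chi(x)f_\theta(Y|x)\big)^2},\qquad\Psi(\theta)=\int_{\theta_-}^\theta\frac{l'(u)}{s(u)}\,du.$$

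**Theorem 2.** *Assume B1 and B2, and fix $N\ge2$. As $t\to\infty$, $\hat\theta_t^N$ converges in law to the distribution $\Pi_N$ on $\Theta$ with density proportional to $\exp(2\int_{\theta_-}^\theta b_N)$. Moreover, uniformly in $\theta$ as $N\to\infty$,*
$$2\int_{\theta_-}^\theta b_N=2N\Psi(\theta)+O(1).$$

The PF thus maximizes $\Psi$ rather than $l$. These functions have the same critical points, but their maxima can be ordered differently.

Laws of this kind are familiar in population genetics. Without latent states $b_N=(N-1)l'$, and $\Pi_N$ is the Gibbs law of Sella and Hirsh (2005). Champagnat and Lambert (2007) derive a diffusion limit for finite populations with rare small mutations, and Champagnat and Hass (2023) study frequent mutations in large populations. The influence of offspring variance on selection goes back to Gillespie (1974).

**Corollary 1.** *(a) There is a well-specified model satisfying B1, with $\theta_\star=0$ and $l''(0)<0$, and there are constants $c,K>0$, such that for every $N\ge2$ and every dynamics satisfying B2,*
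$$\liminf_{t\to\infty}\mathbb P\big(|\hat\theta_t^N-\theta_\star|\ge1/2\big)\ge1-Ke^{-cN}.$$
*This model satisfies the model assumptions of Theorem 1 of Chen et al. (2024). Hence their conjecture is false. It also fails for state estimation.*

*(b) Under B1 and B2, suppose that an interior point $\theta_\star$ is the unique maximizer of $\Psi$ and that $l''(\theta_\star)<0$. Then $\lim_t\mathbb E|\hat\theta_t^N-\theta_\star|\asymp N^{-1/2}$.*

The condition on $\Psi$ in (b) holds if $l'(\theta)$ has the sign of $\theta_\star-\theta$, or if $s$ is constant and $\theta_\star$ is the unique maximizer of $l$.

## 4 Concluding remarks

For monotone Gaussian dynamics, the exact filter is consistent under the weakest possible condition on the step size. For the PF, the limits $N\to\infty$ and $t\to\infty$ need not commute, however slowly the dynamics vanishes.

Some questions remain open. For arbitrary irregular sequences $h_t\to0$ we prove consistency only along a set of density one. We give no rate for the exact filter, and we do not treat kernels chosen adaptively by the PF. Theorem 2 does not cover $\sum h_t^2<\infty$, Student-t kernels with $\nu<2$, or other resampling schemes. It also says nothing about the time needed to reach $\Pi_N$, which we expect to be very long when $N$ is large.

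## A Proofs of the results in Section 2

### A.1 Additional notation

After a linear change of variable, $\Sigma=I$. Let $l_\star=l(\theta_\star)$, and let $B_\delta$ be the closed ball of radius $\delta$ around $\theta_\star$. All such balls are taken small enough to lie in $\Theta$.

We first remove the periodicity. Shift the time index of $(f_t,m_t,Y_t)$ by an independent variable $J$, uniform on $\{0,\dots,\tau-1\}$. The shifted sequence is stationary and ergodic, and $\bar q_t$ is integrable with positive probability. Conditioning on $J=0$ recovers the original model and preserves almost sure, $o_{\mathbb P}$ and $O_{\mathbb P}$ statements. We may therefore work with the shifted model.

Let $Q_{t,\theta}(x',dx)=q_{t,\theta}(x|x')\lambda(dx)$. For a parameter path $\boldsymbol\theta$, put
$$Q^{\boldsymbol\theta}_{u,v}=Q_{u+1,\theta_{u+1}}\cdots Q_{v,\theta_v},$$
and write $Q^\theta_{u,v}$ for the constant path. Let $\mathbf P_{u,\theta}$ and $\mathbf E_{u,\theta}$ refer to the chain (2) started at $\theta_u=\theta$, with the data fixed. Let $\gamma_t$ be the unnormalized filter of $(\theta_t,X_t)$, and $Z_t$ its total mass.

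Put $D_t=1\vee\sup_{\theta,x}f_{t,\theta}(Y_t|x)$. For a compact $C$ with $\lambda(C)>0$, A1 gives $\lambda(C)<\infty$. Let $\lambda_C$ be the normalized restriction of $\lambda$ to $C$, and let $a_t(C)=1\wedge\big(\lambda(C)\inf_{\Theta\times C\times C}q_{t,\theta}\big)$. Then $\log D_t$ and $\log a_t(C)$ are integrable, and
$$Q_{t,\theta}(x,\mathsf X)\le D_t\quad(x\in\mathsf X),\qquad Q_{t,\theta}(x,\cdot)\ge a_t(C)\lambda_C\quad(x\in C).\tag{A.1}$$

By A4 and Scheffé's lemma on $\mathsf X\times\mathsf Y$, the map $\theta\mapsto m_{t,\theta}(\cdot|x')$ is continuous in $L^1(\lambda)$. Since $q_{t,\theta}\le D_tm_{t,\theta}$, the same holds for $q_{t,\theta}(\cdot|x')$. By induction, $\mu Q^{\boldsymbol\theta}_{u,v}$ is continuous in total variation as a function of the path, for every finite measure $\mu$.

The letter $\Gamma$ denotes a nonnegative random variable that is bounded in probability as $t\to\infty$. It may change from line to line and depend on constants such as $\varepsilon$, but not on the indices $u,v,w$ or on the path. Let $(\xi_w)$ be a real, stationary, ergodic and integrable sequence. Birkhoff's theorem for its time-reversed two-sided extension gives, for each $\varepsilon>0$,
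$$\Big|\sum_{u<w\le v}(\xi_w-\mathbb E\xi_1)\Big|\le\varepsilon(t-u)+\Gamma\qquad(0\le u\le v\le t).\tag{A.2}$$

### A.2 Preliminary results

**Lemma 1.** *There are a compact set $C\supset E$, random variables $R_t\ge1$, and a stationary sequence $\tilde R_t<\infty$ with the following properties. For every path, every probability measure $\mu$ and all $r\le t$,*
$$\mu(C)\,\mu Q^{\boldsymbol\theta}_{r,t}(\mathsf X)\le R_t\,\mu Q^{\boldsymbol\theta}_{r,t}(C),\qquad\sup_xQ^{\boldsymbol\theta}_{r,t}(x,\mathsf X)\le\tilde R_r\,\lambda_CQ^{\boldsymbol\theta}_{r,t}(\mathsf X).\tag{A.3}$$
*For all kernels $(K_t)$, all measurable $F\subset\Theta$, all $\varepsilon>0$ and all $u\le t$,*
$$\gamma_u(F\times\mathsf X)\le R_u\,\gamma_u(F\times C),\qquad R_u\le e^{\varepsilon(t-u)+\Gamma}.\tag{A.4}$$

*Proof.* Choose increasing compact sets $C_j\supset E$ whose union has a $\lambda$-null complement. Let
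$$G_t^j=\{x\in C_j:\bar q_t(x)\le j\},\qquad\eta_t^j=D_t\wedge\int_{\mathsf X\setminus G_t^j}\bar q_t\,d\lambda.$$
With positive probability $\eta_t^j\downarrow0$, so $\mathbb E\log\eta_t^j\to-\infty$. Fix $j$ and a small constant $e_0>0$ such that $\eta_t=\eta_t^j\vee e_0$ satisfies $\mathbb E\log\eta_t<\mathbb E\log a_t(E)$. Put $C=C_j$ and $G_t=G_t^j$. For every $x$ and $\theta$,
$$Q_{t,\theta}(x,\mathsf X\setminus G_t)\le\eta_t,\qquad Q_{t,\theta}(x,\cdot\cap G_t)\le j\lambda(C)\lambda_C.$$

Let $\mu_w=\mu Q^{\boldsymbol\theta}_{r,w}$. Decomposing at the last visit of the state to $C$ gives
$$\mu_t(\mathsf X)\le\sum_{w=r}^t\mu_w(C)\prod_{w<i\le t}\eta_i+\prod_{r<i\le t}\eta_i.$$
Keeping only the state paths that remain in $E$ after time $w<t$ gives
$$\mu_t(C)\ge\mu_w(C)\,a_{w+1}(C)\,\lambda_C(E)\prod_{w<i\le t}a_i(E).$$
The first inequality in (A.3) therefore holds with
$$R_t'=2+\frac2{\lambda_C(E)}\sum_{w=0}^{t-1}\frac1{a_{w+1}(C)}\prod_{w<i\le t}\frac{\eta_i}{a_i(E)}.$$
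By (A.2), the $w$-th term of $R'_u$ is at most $\exp\{-c(u-w)+\varepsilon(t-w)+\Gamma\}$ for a fixed $c>0$. Summing over $w$ gives $R_u'\le e^{\varepsilon(t-u)+\Gamma}$.

Given $\theta_1$, the filter at time one gives $C$ mass at least
$$e_1=\inf_\theta\chi_\theta(E)\,\inf_{\Theta\times E}f_{1,\theta}(Y_1|x)/D_1>0.$$
Set $R_t=R_t'/e_1$. Integrating over the parameter path proves (A.4).

For the second inequality in (A.3), decompose at the first time $w>r$ at which the state lies in $G_w$:
$$Q^{\boldsymbol\theta}_{r,t}(x,\mathsf X)\le j\lambda(C)\sum_{w=r+1}^t\Big(\prod_{r<i<w}\eta_i\Big)\lambda_CQ^{\boldsymbol\theta}_{w,t}(\mathsf X)+\prod_{r<i\le t}\eta_i.$$
On the other hand, $\lambda_CQ^{\boldsymbol\theta}_{r,t}(\mathsf X)$ is at least $\lambda_C(E)\prod_{r<i\le t}a_i(E)$. It is also at least $\lambda_C(E)\big(\prod_{r<i<w}a_i(E)\big)a_w(C)\,\lambda_CQ^{\boldsymbol\theta}_{w,t}(\mathsf X)$ for each $w\in(r,t]$. So we may take
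$$\tilde R_r=\frac1{\lambda_C(E)}\sum_{w>r}\Big(1+\frac{j\lambda(C)}{a_w(C)}\Big)\prod_{r<i<w}\frac{\eta_i}{a_i(E)},$$
which is finite by Birkhoff's theorem. ∎

From now on $C$ is this set and $a_t=a_t(C)$. For closed $B\subset\Theta$, define
$$\overline Q_{u,v}(B)=\sup_{\boldsymbol\theta}\sup_{x\in\mathsf X}Q^{\boldsymbol\theta}_{u,v}(x,\mathsf X),\qquad\underline Q_{u,v}(B)=\inf_{\boldsymbol\theta}\inf_{x\in C}Q^{\boldsymbol\theta}_{u,v}(x,C),$$
where $\boldsymbol\theta$ ranges over paths in $B$. These quantities are respectively submultiplicative and supermultiplicative, and both lie between $\prod_{u<w\le v}a_w$ and $\prod_{u<w\le v}D_w$. By the subadditive ergodic theorem (Kingman, 1973), $b^{-1}\log\overline Q_{0,b}(B)$ and $b^{-1}\log\underline Q_{0,b}(B)$ converge almost surely and in $L^1$ to the constants
$$l^+(B)=\inf_b\tfrac1b\,\mathbb E\log\overline Q_{0,b}(B),\qquad l^-(B)=\sup_b\tfrac1b\,\mathbb E\log\underline Q_{0,b}(B).$$

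**Lemma 2.** *Put $l(\theta)=l^+(\{\theta\})$. As the ball $B$ around $\theta$ in $\Theta$ shrinks to $\theta$, both $l^+(B)$ and $l^-(B)$ tend to $l(\theta)$.*

*Proof.* By (A.1), (A.3) and continuity in the path,
$$\frac{a_1\,\overline Q_{1,b}(\{\theta\})}{R_b\tilde R_1}\le a_1\lambda_CQ^\theta_{1,b}(C)\le\lim_{B\downarrow\theta}\underline Q_{0,b}(B)\le\lim_{B\downarrow\theta}\overline Q_{0,b}(B)\le\tilde R_0\,\overline Q_{0,b}(\{\theta\}).$$
Hence $b^{-1}\log$ of each of the two limits tends to $l(\theta)$ in probability as $b\to\infty$. The bounds $\prod a_w$ and $\prod D_w$ give uniform integrability, so the expectations converge too. Now take $b$ large and apply monotone convergence in $B$ to the formulas for $l^\pm(B)$. ∎

**Proof of Proposition 1.** Lemma 2 gives $l^-(\{\theta\})=l(\theta)$. It also gives continuity, since $l^-(B)\le l(\theta')\le l^+(B)$ for $\theta'\in B$. Part 1 follows from
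$$e_1\underline Q_{1,t}(\{\theta\})\le L_t(\theta)\le D_1\overline Q_{1,t}(\{\theta\}).$$
Part 2 is (A.4), since $\bar p_{t,\theta}$ corresponds to a constant path. ∎

Combining (A.1) and (A.4) also gives, for any kernels, any $r<t$ and $H_{r,t}=R_r\prod_{r<w\le t}(D_w/a_w)$,
$$H_{r,t}^{-1}\inf_\theta\mathbf P_{r,\theta}(\theta_t\in F)\le p_{t,\Theta}(F)\le H_{r,t}\int p_{r,\Theta}(d\theta)\,\mathbf P_{r,\theta}(\theta_t\in F).\tag{A.5}$$
If $t-r$ is bounded then $H_{r,t}=O_{\mathbb P}(1)$.

In the next two lemmas, $h_t\to0$, the kernels are Gaussian on $(s,t]$, and $s\le u\le v\le t$. The time $s$ is large enough, depending on the constants in the statement.

**Lemma 3.** *Let $F,B\subset\Theta$ be closed and let $\varepsilon>0$. Uniformly in $(\theta,x)$,*
$$\mathbf E_{u,\theta}\big[Q^{\boldsymbol\theta}_{u,v}(x,\mathsf X);\ \theta_w\in F\text{ for }u<w\le v\big]\le e^{(v-u)\max_Fl+\varepsilon(t-u)+\Gamma},\tag{A.6}$$
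$$\underline Q_{u,v}(B)\ge e^{(v-u)l^-(B)-\varepsilon(t-u)-\Gamma}.\tag{A.7}$$

*Proof.* By Lemma 2, we can cover $F$ by finitely many balls whose doubles $O_j$ satisfy $l^+(O_j)\le\max_Fl+\varepsilon/3$. Let $r$ be the smallest radius. For an integer $b$ and $\zeta>0$, set
$$\xi_w^F=\log\Big(\max_j\overline Q_{w,w+b}(O_j)+\zeta\prod_{w<i\le w+b}D_i\Big).$$
For every large $b$, and then $\zeta$ small enough, the $L^1$ convergence above gives
$$\mathbb E\big(\xi_w^F/b-\max_Fl\big)^+\le\varepsilon.\tag{A.8}$$

The volume of $\Theta$ within distance $r/(2b)$ of any of its points is bounded below. Comparing Gaussian densities at distances $r/(2b)$ and $r/b$ shows that $\sup_\theta K_w(\theta,\{|\theta'-\theta|>r/b\})\to0$. A path of length $b$ that meets $F$ and has no step larger than $r/b$ stays in a single $O_j$. So, for $s$ large and $s\le w\le t-b$,
$$\mathbf E_{w,\theta}\big[Q^{\boldsymbol\theta}_{w,w+b}(x,\mathsf X);\ \theta_i\in F\text{ for some }i\in(w,w+b]\big]\le e^{\xi_w^F}.\tag{A.9}$$

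Let $g_{u,v}$ be the logarithm of the supremum over $(\theta,x)$ of the left side of (A.6). It is subadditive by the Markov property. Split $(u,v]$ into blocks of length $b$, with single steps at both ends, and average over the $b$ possible offsets. This gives
$$g_{u,v}\le\frac1b\sum_{w=u}^{v-b}\xi_w^F+\sum_{w\in(u,v]:\ w\le u+b\text{ or }w>v-b}\log D_w.$$
Now (A.2) and (A.8) prove (A.6), after renaming $\varepsilon$. For (A.7), apply the same averaging to $-\log\underline Q_{u,v}(B)$, with $-\log a_w$ in place of $\log D_w$. ∎

Write $V(u,v)=\sum_{u<w\le v}h_w^2$.

**Lemma 4.** *Let $\delta_0\le\delta$, $B_{2\delta}\subset\Theta$ and $\theta\in B_\delta$. Under $\mathbf P_{u,\theta}$ the following hold.*

1. *The chain leaves $B_{2\delta}$ by time $v$ with probability at most $2d\exp\{-\delta^2/(2dV(u,v))\}$.*
2. *For each $\varepsilon>0$, it stays in $B_{2\delta}$ until time $v$ with probability at least $c_de^{-\varepsilon(v-u)}$, where $c_d>0$ depends only on $d$.*
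3. *If $V(u,v)$ is positive and small enough in terms of $\delta_0$, it stays in $B_{2\delta}$ and has $\theta_v\in B_{\delta_0}$ with probability at least $\frac12\exp\{-\delta^2/(2V(u,v))\}$.*

*Proof.* Truncation increases the density of paths lying in $\Theta$. It is therefore enough to consider the untruncated walk. Part 1 is the Gaussian maximal inequality, applied to each coordinate.

For part 2, use blocks of length $b$. For $s$ large, all partial sums in a block have norm at most $\delta$ with probability at least $1/2$. This event is rotation invariant. Conditionally on it, with probability at least $2c_d$, the block sum $S$ is zero or makes an angle at most $\pi/3$ with the direction of $\theta_\star$. If the block starts at distance $x\le\delta$ from $\theta_\star$, its squared distance at the end is then at most $x^2-x|S|+|S|^2\le\delta^2$. Each block thus costs at most a factor $c_d$, and we take $b\ge\varepsilon^{-1}\log(1/c_d)$.

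For part 3, shift the $w$-th increment by $h_w^2(\theta_\star-\theta)/V(u,v)$. The event that all partial sums have norm at most $\delta_0$ is symmetric and has probability at least $1/2$. By the Gaussian change of measure and Jensen's inequality, the shifted event has probability at least $\frac12\exp\{-|\theta-\theta_\star|^2/(2V(u,v))\}$. On the shifted event the path has the required properties. ∎

### A.3 Concentration of the parameter

**Proposition 2.** *Let $h_t\to0$ and $A\in\mathbb N$. Consider a sequence of integer triples $(s,t,n)$ with $s,n\to\infty$ and $n\le t-s$, such that the kernels are Gaussian on $(s,t]$. Assume that*

- *(i) $-\log p_{s,\Theta}(B_\delta)=o_{\mathbb P}(t-s)$ for every $\delta>0$;*
- *(ii) $V(t-n,t)\le A/n$;*
- *(iii) $V(u,u+An)\ge1/(An)$ whenever $s\le u\le t-An$.*

*Then $p_{t,\Theta}(\Theta\setminus B_{2\rho})\to0$ in probability for every small $\rho>0$.*

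*Proof.* Let $\Delta(r)=l_\star-\max\{l(\theta):|\theta-\theta_\star|\ge r\}$. It is positive and tends to zero with $r$. Put $\bar d=\mathbb E\log D_1\ge l_\star$ and $c_0=\rho^2/(2dA)$. Choose $\kappa\in(0,1)$ with $\kappa(\bar d-l_\star+\Delta(\rho))\le c_0/2$, and set
$$m=\lfloor\kappa n\rfloor,\qquad c=\tfrac12\min\{c_0,\kappa\Delta(\rho)\},\qquad\omega(\delta)=A\delta^2/2+A\big(l_\star-l^-(B_{2\delta})\big).$$
By Lemma 2, we can fix $\delta<\rho$ with $\omega(\delta)\le c/2$ and $\Delta:=\Delta(\delta)\le\Delta(\rho)/2$. Let $\varepsilon=\Delta/6$, and fix $\delta_0\le\delta$ with $l^-(B_{2\delta_0})\ge l_\star-\varepsilon/2$. Below, (A.2) and Lemmas 3 and 4 are applied with small multiples of $\varepsilon$.

*Step 1: paths that leave for good.* We claim that, for $s\le u<t$, $\theta\in B_\delta$ and all $x$,
$$\mathbf E_{u,\theta}\big[Q^{\boldsymbol\theta}_{u,t}(x,\mathsf X);\ \theta_w\notin B_\delta\text{ for }u<w\le t,\ \theta_t\notin B_{2\rho}\big]\le e^{(t-u)(l_\star-\Delta+\varepsilon)-cn+\Gamma}.\tag{A.10}$$

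By (ii), Lemma 4(1) and the strong Markov property, the probability of visiting $B_\rho$ during $[t-m,t]$ and ending outside $B_{2\rho}$ is at most $2de^{-c_0n}$. In the exponents that follow we omit the error terms $\varepsilon(t-u)+\Gamma$.

Suppose first that $u\le t-m$. By (A.6), the interval $(u,t-m]$ contributes at most $(t-m-u)(l_\star-\Delta)$ to the exponent. On $(t-m,t]$, paths that avoid $B_\rho$ contribute at most $m(l_\star-\Delta(\rho))$, again by (A.6). The other paths contribute at most $m\bar d-c_0n$, by (A.1) and (A.2). Both quantities are at most $m(l_\star-\Delta)-cn+O(1)$.

If $u>t-m$, the exponent is at most $(t-u)\bar d-c_0n\le(t-u)(l_\star-\Delta)-cn$. This proves (A.10).

*Step 2: comparison paths.* We claim that, for $s\le u\le t$, $\theta\in B_\delta$ and $x\in C$,
$$\mathbf E_{u,\theta}\big[Q^{\boldsymbol\theta}_{u,t}(x,\mathsf X)\big]\ge e^{(t-u)(l_\star-\varepsilon)-\omega(\delta)n-\Gamma}.\tag{A.11}$$

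If $u\le t-An$, let $u'$ be the first time with $V(u,u')\ge1/(An)$. By (iii), $u'\le u+An$. Also $V(u,u')\le1/(An)+\sup_{w>s}h_w^2\to0$. We use Lemma 4(3) to reach $B_{\delta_0}$ at time $u'$, and then Lemma 4(2) to stay in $B_{2\delta_0}$.

If $u>t-An$, we put $u'=t$ and use Lemma 4(2) to stay in $B_{2\delta}$.

In both cases $u'-u\le An$, and the selected paths have probability at least a constant times $e^{-A\delta^2n/2-\varepsilon(t-u)/4}$. Their weight is at least $\underline Q_{u,u'}(B_{2\delta})\,\underline Q_{u',t}(B_{2\delta_0})$. Now (A.7) gives (A.11).

Paths that start in $B_{\delta_0}$ need no steering. Lemma 4(2), (A.7) and (A.4) therefore give
$$Z_t\ge Z_s\,p_{s,\Theta}(B_{\delta_0})\,e^{(t-s)(l_\star-2\varepsilon)-\Gamma}.\tag{A.12}$$

*Step 3: conclusion.* Decompose $\gamma_t((\Theta\setminus B_{2\rho})\times\mathsf X)$ according to the last time $u\in[s,t)$ with $\theta_u\in B_\delta$. The $u$-th term is at most $\gamma_u(B_\delta\times\mathsf X)$ times the right side of (A.10). By (A.4), $Z_t$ is at least $\gamma_u(B_\delta\times\mathsf X)/R_u$ times the right side of (A.11). For paths with no such visit, we use (A.6) and (A.12). Altogether,
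$$p_{t,\Theta}(\Theta\setminus B_{2\rho})\le e^{-cn/2+\Gamma}\sum_{u<t}e^{-(t-u)\Delta/2}+\frac{e^{-(t-s)\Delta/2+\Gamma}}{p_{s,\Theta}(B_{\delta_0})}.$$
The first term vanishes because $n\to\infty$, and the second vanishes by (i). ∎

### A.4 Convergence of the state filter

Let $\Phi_{r,t}(\mu)$ be the normalization of $\mu Q^{\theta_\star}_{r,t}$. The next proof uses the coupling method of Kleptsyna and Veretennikov (2008) and Douc et al. (2009); see also Douc and Moulines (2012).

**Lemma 5.** *For each $e>0$, the supremum of $\|\Phi_{r,r+b}(\mu)-\Phi_{r,r+b}(\mu')\|_{\rm TV}$ over $\mu(C),\mu'(C)\ge e$ tends to zero in probability as $b\to\infty$, uniformly in $r$.*

*Proof.* By stationarity, take $r=0$. Let $\beta_w=Q^{\theta_\star}_{w,b}(\cdot,\mathsf X)$. Under the path law proportional to $\mu(dx_0)\prod_wQ_{w,\theta_\star}(x_{w-1},dx_w)$, the states form a Markov chain with kernels
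$$P_w(x,dx')=Q_{w,\theta_\star}(x,dx')\,\beta_w(x')/\beta_{w-1}(x).$$
Let $C'\supset C$ be compact. For $x\in C'$, (A.1) and (A.3) give $P_w(x,\cdot)\ge\rho_w\mu^*_w$. Here $\mu^*_w$ is the normalization of $\beta_w\lambda_C$, and $\rho_w=a_w(C')\lambda_{C'}(C)/(D_w\tilde R_w)$ is a positive stationary sequence.

Let $I$ be the set of times at which $\bar q_w$ is integrable, and let $p>0$ be its density. Let $M$ count the times $w\in I\cap[1,b)$ with $x_w\notin C'$. Put $\eta_w'=1_I(w)\big(D_w\wedge\int_{\mathsf X\setminus C'}\bar q_w\,d\lambda\big)$. For $\kappa>0$, the expectation of $\exp(\kappa M)$ under the path law is at most
$$\frac1{\mu(C)}\prod_{w\le b}\frac{D_w+\exp(\kappa)\,\eta_w'}{a_w}.$$
Choose $\kappa$ with $\kappa p/4>\mathbb E\log(D_1/a_1)+1$. Then choose $C'$ so large that $\mathbb E\log(D_1+\exp(\kappa)\eta_1')\le\mathbb E\log D_1+1/2$. By Markov's inequality and Birkhoff's theorem, the path probability of $\{M\ge pb/4\}$ tends to zero almost surely, uniformly in $\mu$.

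Now run independent chains associated with $\mu$ and $\mu'$, and fix $\rho>0$ with $\mathbb P(\rho_1<\rho)<p/4$. With path probability tending to one, there are at least $pb/5$ times $w<b$ at which both chains lie in $C'$ and $\rho_{w+1}\ge\rho$. At each such time, split the product kernel so that the next pair is drawn from $\mu_{w+1}^*\otimes\mu_{w+1}^*$ with probability $\rho^2$. After such a draw the two chains are exchangeable. The distance is therefore at most $o(1)+(1-\rho^2)^{pb/5}$. ∎

**Lemma 6.** *Let the kernels be Gaussian or Student-t, with $h_t\to0$. Suppose that, along a sequence of times $t$, $p_{t-j,\Theta}$ concentrates at $\theta_\star$ in probability for each fixed $j\ge0$. Then $\|p_{t,\mathsf X}-\bar p_{t,\theta_\star}\|_{\rm TV}\to0$ in probability along this sequence.*

*Proof.* Condition on $J$ and fix $b$. Choose $r\in(t-b-\tau,t-b]$ in the phase given by A3. Let
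$$o_\delta(x)=\sup_{\boldsymbol\theta\text{ in }B_\delta}\|Q^{\boldsymbol\theta}_{r,t}(x,\cdot)-Q^{\theta_\star}_{r,t}(x,\cdot)\|_{\rm TV}.$$
Under $\int p_{r,\Theta}(d\theta)\mathbf P_{r,\theta}$, the parameter leaves $B_\delta$ during $(r,t]$ with probability $o_{\mathbb P}(1)$. Hence
$$\big\|\gamma_t(\Theta\times\cdot)/Z_r-p_{r,\mathsf X}Q^{\theta_\star}_{r,t}\big\|_{\rm TV}\le o_{\mathbb P}(1)+\int o_\delta\,dp_{r,\mathsf X}.$$

The $\lambda$-density of $p_{r,\mathsf X}$ is at most $\bar q_rZ_{r-1}/Z_r\le\bar q_rR_{r-1}/a_r$. As $t$ varies, $\int o_\delta\bar q_r\,d\lambda$ has one of finitely many laws. It tends to zero as $\delta\to0$, by dominated convergence. The left side of the last display is thus $o_{\mathbb P}(1)$.

The mass of $p_{r,\mathsf X}Q^{\theta_\star}_{r,t}$ is at least $R_r^{-1}\prod_{r<w\le t}a_w$. It follows that $\|p_{t,\mathsf X}-\Phi_{r,t}(p_{r,\mathsf X})\|_{\rm TV}\to0$ in probability. Finally, $\bar p_{t,\theta_\star}=\Phi_{r,t}(\bar p_{r,\theta_\star})$, and both $p_{r,\mathsf X}$ and $\bar p_{r,\theta_\star}$ give $C$ mass at least $1/R_r$. Let $b\to\infty$ and apply Lemma 5. ∎

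### A.5 Proof of Theorem 1

*Necessity.* Suppose that $h_t\not\to0$, and let $\rho$ be small. Along a subsequence, $\inf_\theta K_t(\theta,\Theta\setminus B_\rho)$ is bounded below. The lower bound in (A.5) then contradicts (3).

For the sufficiency statements, Lemma 6 reduces the proof to the concentration of $p_{t,\Theta}$.

*Parts (a) and (b).* For fixed $s$ and $\delta$ we have $p_{s,\Theta}(B_\delta)>0$ almost surely. By a diagonal argument, we can choose $s=s_t\le t/2$ tending to infinity so slowly that condition (i) of Proposition 2 holds.

In case (b), take $n=\lfloor t/2\rfloor$ and $A\ge3$ large. Then (ii) holds and (iii) is vacuous.

In case (a), let $n$ be the largest integer in $[1,t-s]$ with $nV(t-n,t)\le1$. Then $n\to\infty$, since $h_t\to0$, and (ii) holds. Take $A\ge2A_0^2$. If $n=t-s$, condition (iii) is vacuous. Otherwise, for $u\le t-An$, termwise comparison and the maximality of $n$ give
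$$V(u,u+An)\ge V(u,u+n+1)\ge A_0^{-2}V(t-n-1,t)\ge\frac1{2A_0^2n}.$$
Proposition 2 therefore applies in both cases.

*Part (d).* Since $K_{t_p}(\theta,B_\delta)\ge c_\delta h_{t_p}^\nu$ for all $\theta$, (A.5) gives $-\log p_{t_p,\Theta}(B_\delta)=O_{\mathbb P}(\log t_p)$. Apply Proposition 2 with $s=t_p$, $t=t_{p+1}-1$, $n=t-s\asymp(\log t_p)^2$ and $A=2$. Condition (ii) holds because $h_t=O(t^{-\alpha})$, and (iii) is vacuous. This gives concentration at the times $t_{p+1}-1$.

By the upper bound in (A.5), concentration persists for any bounded number of further steps. In particular, it holds at the times $t_p$. Along any sequence $t\in[t_p,t_{p+1})$ with $t-t_p\to\infty$, Proposition 2 now applies with $s=t_p$ and $n=t-s$. Every sequence of times has a subsequence along which $t-t_p$ is bounded or diverges, so (d) follows.

*Part (c).* Let $F=\{\theta\in\Theta:|\theta-\theta_\star|\ge\rho\}$ and $\Delta=\Delta(\rho)$. Fix $\varepsilon>0$, then a large $b$, then a large $s$. Put $\zeta_u=b^{-1}\log(Z_{u+b}/Z_u)$. By (A.9), for $u\ge s$,
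$$\zeta_u\le\xi_u^\Theta/b,\qquad p_{u+b,\Theta}(F)\le\exp(\xi_u^F-b\zeta_u).$$

We average over $u\in[s,t]$, ignoring $o_{\mathbb P}(1)$ terms. The bound (A.12) holds for fixed large $s$ and does not use (i)–(iii). By telescoping, it shows that the average of $\zeta_u$ is at least $l_\star-2\varepsilon$. By (A.8), the averages of $(\zeta_u-l_\star)^+$ and $(\xi_u^F/b-l_\star+\Delta)^+$ are at most $\varepsilon$. Hence the average of $(l_\star-\zeta_u)^+$ is at most $3\varepsilon$.

It follows that $p_{u+b,\Theta}(F)\le e^{-b\Delta/3}$ outside a fraction $12\varepsilon/\Delta$ of the times. Letting $b\to\infty$ and $\varepsilon\to0$ gives $t^{-1}\sum_{u\le t}\mathbb E\,p_{u,\Theta}(F)\to0$.

A bounded nonnegative sequence with Cesàro limit zero tends to zero along a set of density one. Apply this to $\sum_{j,k\ge0}2^{-j-k}\,\mathbb E\,p_{t-j,\Theta}(\{|\theta-\theta_\star|\ge2^{-k}\})$, restricted to $j<t$, and use Lemma 6. ∎

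## B Proofs of the results in Section 3

### B.1 Additional notation and preliminary results

The notation of Appendix A is no longer in force. Constants $K$ and $O(\cdot)$ may depend on $N$ and on the model, and $O_\delta(\cdot)$ may also depend on $\delta$. Times are taken large.

Let $2r_0=\theta_+-\theta_-$, and let $\operatorname{dist}(\theta)$ be the distance to the boundary of $\Theta$. For $z\in\Theta^N$, let $\bar z$ be the mean and $R(z)$ the range, and put $S(z)=(N-1)^{-1}\sum_n(z^n-\bar z)^2$. Then $S\asymp R^2$.

Under B1, $z_t=(\theta_t^n)_n$ is a Markov chain, because $Y_t$ and the $X_t^n$ are independent of $z_t$ and of its past. One transition consists of a resampling step $z\to\tilde z$ and a mutation step $\tilde z\to z'$. Expectations below are conditional on the start of the step, and $R=R(z)$.

*Mutation.* Let $\tilde U$ be the displacement under $K_t(\theta,\cdot)$. We have $\mathbb P(\theta+U_t\in\Theta)\ge1/3$ for all $\theta$, and $\mathbb P(|U_t|>\delta)=O_\delta(\kappa_t)$. By symmetry, only values $|U_t|>\operatorname{dist}(\theta)$ contribute to $\mathbb E\tilde U$. These facts give the following estimates.

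- **(M1)** For all $\theta$: $\mathbb E\tilde U^2\le Kv_t$, $\mathbb E|\tilde U|^3\le K\kappa_t$ and $\operatorname{dist}(\theta)\,|\mathbb E\tilde U|\le Kv_t$.
- **(M2)** If $\operatorname{dist}(\theta)\ge\delta$: $\mathbb E\tilde U=O_\delta(\kappa_t)$ and $\mathbb E\tilde U^2=v_t+O_\delta(\kappa_t)$.
- **(M3)** If $\theta\le\theta_-+r_0$: $\mathbb E\tilde U\ge0$ and $\mathbb E\tilde U^2\ge v_t/2-K\kappa_t$.

Also $v_t^{3/2}\le\kappa_t$ by Jensen's inequality, so that $v_tR\le\kappa_t+R^3$.

*Resampling.* With $a=a_N(\bar z)$ and $c=c_N(\bar z)$, we have
$$\mathbb E[\bar{\tilde z}-\bar z]=NaS+O(R^3),\quad\mathbb ES(\tilde z)=(1-c)S+O(R^3),\quad\mathbb E[(\bar{\tilde z}-\bar z)^2]=(1-\tfrac1N)cS+O(R^3).\tag{B.1}$$

To see this, note that $\mathbb P(A^1=i)$ is smooth in $z$ and equals $1/N$ on the diagonal. There its derivative in $z^i$ is $a$. By symmetry, its other derivatives are $-a/(N-1)$. Hence
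$$\mathbb P(A^1=i)=\frac1N+\frac{Na}{N-1}(z^i-\bar z)+O(R^2),$$
which gives the first formula. For $i\ne j$, we have $\mathbb P(A^1=i,A^2=j)=(1-c)/(N(N-1))+O(R)$. Since $\mathbb ES(\tilde z)=\frac12\mathbb E(z^{A^1}-z^{A^2})^2$, the second formula follows. The third follows from
$$\mathbb E(z^{A^1}-\bar z)^2=(1-\tfrac1N)\mathbb ES(\tilde z)+\mathbb E(\bar{\tilde z}-\bar z)^2.$$

*Spread of the particles.* Resampling cannot increase the range, and it makes the range zero with probability at least $p=N^{1-N}$. Mutation adds at most $2\max_n|\tilde U^n|$. Writing $R_t=R(z_t)$, we obtain
$$\mathbb ER_t^2\le(1-p/2)\mathbb ER_{t-1}^2+Kv_t,\qquad\mathbb ER_t^3\le(1-p/2)\mathbb ER_{t-1}^3+K\kappa_t.$$
Call $I=(u,t]$ a *window* if $\sum_{w\in I}v_w\le2$. Then $\mathbb ER_t^2\to0$ and, uniformly over windows as $u\to\infty$,
$$\sum_{w\in I}\mathbb ER_{w-1}^2\le K,\qquad\sum_{w\in I}(\kappa_w+\mathbb ER_{w-1}^3)\to0.\tag{B.2}$$

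**Lemma 7.** *For small $\delta$, uniformly over windows as $u\to\infty$,*
$$\sum_{w\in I}\mathbb E\big[(v_w+R_{w-1}^2)\,1\{\operatorname{dist}(\bar z_{w-1})<2\delta\}\big]\le K\delta+o(1).$$

*Proof.* By symmetry it suffices to treat the left boundary. Choose a smooth $\psi$ with
$$|\psi|\le K\delta,\qquad0\le\psi'\le3\delta,\qquad\psi''\ge1_{[\theta_-,\theta_-+2\delta]}-K\delta,\qquad\psi'=0\ \text{on }[\theta_-+r_0/2,\theta_+].$$
Let $\iota=1\{\bar z<\theta_-+2\delta\}$. By (B.1) and $c\ge1/N$, resampling increases the expectation of $\psi(\bar z)$ by at least $K^{-1}R^2\iota-K\delta R^2-O_\delta(R^3)$.

Let $\Lambda=\bar z'-\bar{\tilde z}$. Mutation contributes
$$\psi'(\bar{\tilde z})\,\mathbb E\Lambda+\tfrac12\psi''(\bar z)\,\mathbb E\Lambda^2+O_\delta(\kappa_w+R^3).$$
We may assume $R<r_0/2$, since otherwise every term is $O_\delta(R^3)$. If $\psi'(\bar{\tilde z})\ne0$ or $\iota=1$, all particles then lie in the left half of $\Theta$. By (M3), the first term is nonnegative, and $\mathbb E\Lambda^2\ge v_w/(2N)-K\kappa_w$ when $\iota=1$.

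The total expected increment is therefore at least
$$K^{-1}(v_w+R^2)\iota-K\delta(v_w+R^2)-O_\delta(\kappa_w+R^3).$$
Sum over $I$, and use $|\psi|\le K\delta$ and (B.2). ∎

### B.2 Proof of Theorem 2

We use the perturbed test function method (Kushner, 1984). Let $\mathcal L\varphi=\frac12\varphi''+b_N\varphi'$. For smooth $\varphi$ with $\varphi'(\theta_\pm)=0$, put
$$g=b_N\varphi'+\tfrac12(1-\tfrac1N)\varphi'',\qquad F(z)=\varphi(\bar z)+g(\bar z)S(z).$$
By (B.1), the expected change of $F$ under resampling is
$$\big[Na\varphi'+\tfrac12(1-\tfrac1N)c\varphi''-cg\big](\bar z)\,S+O(R^3)=O(R^3).$$
Under mutation, the expected change is
$$\varphi'(\bar{\tilde z})\,\mathbb E\Lambda+\tfrac12\varphi''(\bar{\tilde z})\,\mathbb E\Lambda^2+g(\bar{\tilde z})\,\mathbb E[S(z')-S(\tilde z)]+O(\kappa_w+R^3).\tag{B.3}$$

Suppose first that $\operatorname{dist}(\bar z)\ge2\delta$ and $R<\delta$. By (M2), the three expectations in (B.3) equal $0$, $v_w/N$ and $v_w$, up to $O_\delta(\kappa_w)$. Since $\varphi''/(2N)+g=\mathcal L\varphi$, the expression (B.3) equals $v_w\mathcal L\varphi(\bar z)+O_\delta(\kappa_w+R^3)$.

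In general, the boundary condition gives $|\varphi'(\bar{\tilde z})|\le K(\operatorname{dist}(\tilde z^n)+R)$ for every $n$. So (M1) shows that (B.3) is always $O(v_w+R^2)$. When $R\ge\delta$, this is $O_\delta(R^3)$. Altogether,
$$\mathbb E[F(z')]-F(z)=v_w\mathcal L\varphi(\bar z)+O\big((v_w+R^2)1\{\operatorname{dist}(\bar z)<2\delta\}\big)+O_\delta(\kappa_w+R^3).\tag{B.4}$$

The operator $\mathcal L$ with Neumann conditions is a regular Sturm–Liouville operator, symmetric in $L^2(\Pi_N)$. By the classical theory, its eigenfunctions are smooth and span a dense subspace of $C(\Theta)$. Every nonconstant eigenfunction satisfies $\mathcal L\varphi=-\beta\varphi$ with $\beta>0$, and $\Pi_N(\varphi)=0$.

Fix such a $\varphi$ and let $y_t=\mathbb EF(z_t)$. By (B.4),
$$y_w=(1-\beta v_w)y_{w-1}+e_w.$$
By (B.2), Lemma 7 and $\mathbb ER_t^2\to0$, we have $\sum_{w\in I}|e_w|\to0$ uniformly over windows, on letting $u\to\infty$ and then $\delta\to0$.

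Since $v_t\to0$ and $\sum v_t=\infty$, each large $t$ ends a window with $\sum_Iv_w\ge1$, and $u\to\infty$ with $t$. Thus $\limsup|y_t|\le e^{-\beta}\limsup|y_t|$. As $(y_t)$ is bounded, $y_t\to0$.

Hence $\mathbb E\varphi(\bar z_t)\to\Pi_N(\varphi)$ for every eigenfunction, and so for every continuous function. The convergence in law follows from $|\hat\theta_t^N-\bar z_t|\le R_t$.

It remains to expand $b_N$. Let $T$, $T'$ and $T_2$ be the averages over $n$ of $f_\theta(Y|X^n)$, of its $\theta$-derivative, and of its square. Then
$$Na_N=\mathbb E[T'/T]+O(1/N),\qquad Nc_N=\mathbb E[T_2/T^2],$$
where constants no longer depend on $N$. Given $Y$, these are averages of bounded i.i.d. variables, and $T$ is bounded below. A second-order Taylor expansion gives $Na_N=l'+O(1/N)$ and $Nc_N=s+O(1/N)$, uniformly in $\theta$. Since $s\ge1$, we conclude that $b_N=Nl'/s+O(1)$. ∎

### B.3 Proof of Corollary 1

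*Part (a).* Let $\Theta=[-1,2]$, $\mathsf X=\{-1,1\}$ with $\chi$ uniform, and $\mathsf Y=\{-1,1\}^2$. For $\eta\in[0,1/2]$, put
$$f_\theta(y|x)=\tfrac14\big(1+y_1G(\theta)\big)\big(1+y_2x\,r(\theta)\big),\qquad G(\theta)=\frac{\theta\big((\theta-1)^2+\eta\big)}5,\qquad r(\theta)=\frac{2-\theta}4.$$
Let the data be i.i.d. uniform on $\mathsf Y$. This is their law under $\theta=0$, so the model is well specified. Direct calculation gives
$$l=\tfrac12\log(1-G^2)-\log4,\qquad s=1+r^2.$$
For $\eta>0$, the unique maximizer of $l$ is $\theta_\star=0$, and $l''(0)=-(1+\eta)^2/25$. The spaces are finite and the densities are positive and smooth, so all the model assumptions of Chen et al. (2024) hold, including stability.

Consider first $\eta=0$. Then $l$, and hence $\Psi$, increases on $[-1,0]$, decreases on $[0,1/3]$ and increases on $[1/3,1]$. Since $l(0)=l(1)$ and $s$ is strictly decreasing,
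$$\Psi(1)-\Psi(0)=\int_0^1l'(\theta)\Big(\frac1{s(\theta)}-\frac1{s(1/3)}\Big)d\theta>0.$$
Therefore $\Psi(1)>\max_{[-1,1/2]}\Psi$. This strict inequality persists for small $\eta>0$, because $\Psi$ depends continuously on $\eta$ in the supremum norm. Fix such an $\eta$. Theorem 2 gives $\Pi_N([-1,1/2])\le Ke^{-cN}$, which proves the stated bound and contradicts (5).

For the state, the mean of $\bar p_{t,0}$ is $Y_{t,2}\,r(0)=Y_{t,2}/2$. Let $M=N^{-1}\sum_nY_{t,2}X_t^n$, so that $\mathbb E|M|\le N^{-1/2}$. Since $R_t\to0$ in $L^2$,
$$Y_{t,2}\sum_nW_t^nX_t^n=\frac{M+r(\bar z_t)}{1+r(\bar z_t)M}+o_{\mathbb P}(1).$$
The fraction is within $4|M|$ of $r(\bar z_t)$, and $r\le3/8$ on $[1/2,2]$. The expected error in the filtering mean thus has lower limit at least $\frac18(1-Ke^{-cN})-4N^{-1/2}$. This does not vanish as $N\to\infty$.

*Part (b).* Here $\Psi''(\theta_\star)=l''(\theta_\star)/s(\theta_\star)<0$. So $\Psi(\theta_\star)-\Psi(\theta)$ lies between two positive multiples of $(\theta-\theta_\star)^2$ on $\Theta$. Theorem 2 then gives
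$$\lim_{t\to\infty}\mathbb E|\hat\theta_t^N-\theta_\star|=\int|\theta-\theta_\star|\,\Pi_N(d\theta)\asymp N^{-1/2}.\qquad∎$$
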